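\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pd}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Expanding a convex hypersurface by high powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study convex hypersurfaces of $\R^{n+1}$ that expand with speed $F^{-p}$, where $F$ is a concave curvature function of degree one and $p>1$. For the mean curvature, convergence to a sphere has been known under a curvature pinching condition. We show that convexity alone is not enough: for every $n\ge2$ and every $p>1$ there is a strictly convex hypersurface whose speed blows up while it is still bounded. For large $p$ the same holds for every $F$ that does not vanish on the boundary of the positive cone. We also prove convergence without any pinching for two large classes of convex hypersurfaces.
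\end{abstract}

\maketitle

\section{Introduction}

Let $K_0$ be a convex body in $\R^{n+1}$, $n\ge2$, whose boundary $M_0$ is smooth and is parametrized by $X_0:\Sp^n\to\R^{n+1}$. We let $M_0$ expand by solving
\begin{equation}\label{flow}
\frac{\pd X}{\pd t}=F(\kappa)^{-p}\,\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $p>0$, $\nu$ is the outer unit normal of $M_t=X(\Sp^n,t)$, and $\kappa=(\kappa_1,\dots,\kappa_n)$ are its principal curvatures. We write $[0,T)$ for the maximal interval of smooth existence and $\Gamma_+$ for the positive cone of $\R^n$. The function $F$ satisfies the usual structure condition.

\medskip
\noindent{\bf (A)}: $\Gamma\ne\R^n$ is an open, convex, symmetric cone containing $\Gamma_+$. The function $F\in C^\infty(\Gamma)\cap C^0(\ol\Gamma)$ is symmetric, positive, concave, homogeneous of degree one, and has positive partial derivatives. It vanishes on $\pd\Gamma$, and $F(1,\dots,1)=1$.
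\medskip

The main examples are the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, $0\le l<k\le n$, of normalized elementary symmetric functions, defined on the G\aa rding cone $\Gamma_k$. The mean curvature $H=\sigma_1$ is one of them. We say that $M_0$ \emph{becomes round} if $M_t$ leaves every bounded set as $t\to T$ and converges smoothly to the unit sphere after rescaling.

For $p=1$, Gerhardt \cite{Ger90} and Urbas \cite{Urb90} proved that every star-shaped hypersurface with $\kappa\in\Gamma$ becomes round. The same is true for $0<p<1$, see \cite{Ger14}.

For $p>1$ much less is known. Gerhardt \cite{Ger14} proved that strictly convex hypersurfaces become round when $\Gamma=\Gamma_+$; see also \cite{Sch06,Li10} for the Gauss curvature of surfaces and \cite{Sch16} for finer asymptotics. This hypothesis excludes $H$, and all the quotients with $k<n$. For such functions Kr\"oner and Scheuer \cite{KS19} proved convergence when the principal curvatures of $M_0$ are sufficiently pinched, and Wei \cite{Wei19} obtained further pinching results. It was also shown in \cite{KS19}, with an example from \cite{AMZ13}, that the flow by $H^{-p}$ can lose convexity. Loss of convexity is not a singularity, because \eqref{flow} is parabolic on all of $\Gamma$.

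This leaves the question whether every strictly convex hypersurface becomes round when $p>1$ and $\Gamma\neq\Gamma_+$. For contracting flows of high degree, pinching conditions such as the one in \cite{AM12} have been removed in important cases, most recently for the $\sigma_k$-flow \cite{LWZZ}. We show that for expanding flows the answer is negative.

\begin{theorem}\label{thm1}
Assume {\bf (A)} and one of the following conditions.
\begin{itemize}
\item[(i)] $F=(\sigma_k/\sigma_l)^{1/(k-l)}$ with $0\le l<k\le n-1$, and $p>k-l$.
\item[(ii)] For some $1\le m\le n-1$ the vector $(1,\dots,1,0,\dots,0)$ with $m$ entries equal to $1$ lies in $\Gamma$, and $p>2m-1$.
\end{itemize}
Then there is a smooth, closed, strictly convex hypersurface $M_0$, symmetric in $n$ of the coordinate hyperplanes, for which $T<\infty$, the hypersurfaces $M_t$ stay in a bounded set, and
\[
\limsup_{t\to T}\ \max_{M_t}F^{-p}=\infty .
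\]
\end{theorem}

The obstruction is global and is not caused by a lack of pinching. One more symmetry removes it, and so does a bound on the shape.

\begin{theorem}\label{thm2}
Assume {\bf (A)} and $p>1$. Let $M_0$ be smooth, closed and convex, with $\kappa\in\Gamma$. Suppose that either
\begin{itemize}
\item[(i)] $M_0$ is symmetric in all $n+1$ coordinate hyperplanes, or
\item[(ii)] $B_r\subset K_0\subset \ol B_R$ for two balls about the origin with $R<\sqrt2\,r$.
\end{itemize}
Then $M_0$ becomes round. More precisely, $((p-1)(T-t))^{1/(p-1)}M_t$ converges in $C^\infty$ to the unit sphere as $t\to T$.
\end{theorem}

If $\Gamma\ne\Gamma_+$, then $(1,\dots,1,0)\in\Gamma$. So Theorem \ref{thm1} and the results of \cite{Ger90,Urb90,Ger14} give the following.

\begin{corollary}\label{cor1}
Consider the statement that every smooth, closed, strictly convex hypersurface becomes round under \eqref{flow}.
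\begin{itemize}
\item[(a)] For $F=H$, and for $F=\sigma_k/\sigma_{k-1}$ with $k\le n-1$, it holds if and only if $p\le1$.
\item[(b)] For $F$ satisfying {\bf (A)} and $p>2n-3$, it holds if and only if $\Gamma=\Gamma_+$. When $n=2$ this covers all $p>1$.
\end{itemize}
\end{corollary}

For the quotients with $k-l\ge2$ and $k<n$, we do not decide the range $1<p\le k-l$.

The example in Theorem \ref{thm1} is a long, thin, twisted body. To leading order its cross-sections move independently. In case (i) their speed is a power of an elementary symmetric function of the principal radii, as in the flows studied by Ju, Li and Liu \cite{JLL}. As in that paper, the flow of the support function is normalized by a global factor that fixes one integral. A second-order expansion, or in some cases H\"older's inequality, shows that a slightly non-round section reaches infinity \emph{earlier} than the ball of the same mean width. A convex body can have such sections at both ends and a ball in the middle. The two ends then inflate first, and a smooth flow cannot fill the neck between them in the time that is left.

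The speed estimates for Theorem \ref{thm2} follow \cite{JLL}, where the speed is paired with the squared distance to the origin; we combine this with a device of Tso \cite{Tso85}. The reflection method is due to Chow and Gulliver \cite{CG01}. Lemma \ref{hull} is a pointwise version of the minimizing hull property in the work of Huisken and Ilmanen \cite{HI01}.

Section 2 collects evolution equations and consequences of the comparison principle. In section 3 we study the flow of the cross-sections and prove Theorem \ref{thm1}. Section 4 contains the a priori estimates and the proof of Theorem \ref{thm2}.

\section{Preliminaries}

From now on $p>1$. Let $g_{ij}$ and $A_{ij}$ be the metric and the second fundamental form of $M_t$, and let $\kappa_n$ be the largest principal curvature. Put
\[
\Phi=F^{-p},\qquad u=\langle X,\nu\rangle,\qquad S=\tfrac12|X|^2,
\]
\[
\Psi^{ij}=pF^{-p-1}F^{ij},\qquad \cL=\pd_t-\Psi^{ij}\nabla_i\nabla_j,\qquad
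\cT=\Psi^{ij}A_{ik}A^k_j,\qquad \cS=\Psi^{ij}g_{ij},
\]
where $F^{ij}=\pd F/\pd A_{ij}$. By concavity, $F\le H$ and $F^{ij}g_{ij}\ge1$. In particular $H>0$ on $\Gamma$, and
\begin{equation}\label{trace}
\cS\ge p\,\Phi^{1+1/p}.
\end{equation}
The function $-F^{-p}$ is concave, and the standard computation (see \cite{Ger14}) gives
\begin{equation}\label{evol}
\begin{aligned}
\cL\Phi&=\cT\Phi, &\qquad \cL u&=\cT u-(p-1)\Phi,\\
\cL S&=(p+1)\Phi u-\cS, &\qquad \cL\kappa_n&\le\cT\kappa_n-(p+1)\Phi\kappa_n^2 .
\end{aligned}
\end{equation}
The last inequality is used only at maximum points, where $\kappa_n$ may be replaced by a smooth component of the Weingarten map.

\begin{lemma}\label{extend}
If $T<\infty$, then $\Phi$ is unbounded on $[0,T)$.
\end{lemma}

\begin{proof}
By \eqref{evol}, $\min\Phi$ is non-decreasing and $\max(\kappa_n/\Phi)$ is non-increasing. If $\Phi$ were bounded, then $\kappa_n$ would be bounded above and $F$ would be bounded away from zero. Since $H>0$, the curvatures would stay in a compact subset of $\Gamma$. The equation would be uniformly parabolic and concave, and the estimates of Krylov \cite{Kry87} and Schauder would extend the solution past $T$.
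\end{proof}

We use the comparison principle in the following form. Suppose two hypersurfaces touch, with the same outer normal. Then the inner one has the larger curvatures. If the curvatures of the outer one lie in $\Gamma$, so do those of the inner one, and the inner one has the smaller value of $F^{-p}$. Now let a smooth moving hypersurface have curvatures in $\Gamma$. If its normal velocity is strictly less than its own $F^{-p}$, it cannot touch $M_t$ for the first time from inside. If its normal velocity is strictly greater, it cannot do so from outside.

As long as $M_t$ is embedded, it bounds an open set $\Omega_t$, and $\ol\Omega_t\subset\Omega_{t'}$ for $t<t'$. Let $e$ be a unit vector. We call $(e,c)$ \emph{admissible} for a set $K$ if the reflection of $K\cap\{\langle X,e\rangle\ge c\}$ in the hyperplane $\{\langle X,e\rangle=c\}$ is contained in $K$. The next lemma goes back to \cite{CG01}.

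\begin{lemma}\label{reflect}
If $(e,c)$ is admissible for $K_0$, then it is admissible for $\ol\Omega_t$ as long as the solution is embedded. If this holds for all $c>c_0$, then $\langle\nu,e\rangle\ge0$ at every $X\in M_t$ with $\langle X,e\rangle>c_0$.
\end{lemma}

\begin{proof}
For $\eps>0$ put $t_\eps=(1+\eps)t+\eps$. We claim that the reflected cap of $\ol\Omega_t$ lies in $\Omega_{t_\eps}$. This is true at $t=0$. A first contact cannot occur on the hyperplane, because $\ol\Omega_t\subset\Omega_{t_\eps}$. At any other point the reflected copy of $M_t$ would touch $M_{t_\eps}$ from inside. This is impossible, since $t\mapsto M_{t_\eps}$ has velocity $(1+\eps)F^{-p}$. Letting $\eps\to0$ gives the first assertion. In the situation of the second, $X-se\in\ol\Omega_t$ for all small $s>0$, which gives $\langle\nu,e\rangle\ge0$.
\end{proof}

\begin{lemma}\label{embedded}
Let $K_0\subset B_{R_0}$. For every $t\in[0,T)$ the following hold.
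\begin{itemize}
\item[(a)] $M_t$ is embedded.
\item[(b)] For $X\in M_t$, the ray $\{X-s\nu:s\ge0\}$ meets $K_0$.
\item[(c)] If $X\in\ol\Omega_t$ and $|X'|\le|X|-2R_0$, then $X'\in\ol\Omega_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h_0$ be the support function of $K_0$. Every pair $(e,c)$ with $c>h_0(e)$ is admissible for $K_0$. Hence, while the solution is embedded,
\begin{equation}\label{normal}
\langle\nu,e\rangle\ge0\quad\text{whenever}\quad\langle X,e\rangle>h_0(e).
\end{equation}
Suppose embeddedness first fails at a time $t\in(0,T)$. Then $M_t$ is disjoint from $K_0$, and \eqref{normal} holds at time $t$ by continuity. Let $\pi$ be the nearest point projection onto $K_0$. Inequality \eqref{normal} applies to all $e$ near the direction of $X-\pi(X)$, so $\langle\nu,X-\pi(X)\rangle>0$. Thus $\pi\circ X(\cdot,t):\Sp^n\to M_0$ is a local diffeomorphism, and hence a diffeomorphism. So $X(\cdot,t)$ is injective, and (a) follows.

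If the ray in (b) missed $K_0$, a separating hyperplane would give a vector $e$ with $\langle X,e\rangle>h_0(e)$ and $\langle\nu,e\rangle\le0$. Tilting $e$ slightly towards $-\nu$ contradicts \eqref{normal}.

For (c), reflect in the bisector of $X$ and $X'$. Its distance from the origin is
\[
\frac{|X|^2-|X'|^2}{2|X-X'|}\ge\frac{|X|-|X'|}{2}\ge R_0 ,
\]
so Lemma \ref{reflect} applies.
\end{proof}

By (c), either the hypersurfaces $M_t$ stay in a bounded set, or the domains $\Omega_t$ exhaust $\R^{n+1}$.

\begin{lemma}\label{disc}
If $\ol\Omega_t$ contains a flat $n$-dimensional disc of radius $b$, then $T-t\le C_1b^{1-p}$, where $C_1$ depends only on $F$ and $p$. In particular $T<\infty$.
\end{lemma}

\begin{proof}
Write the disc as $\{(x,0):|x|\le b\}$ in $\R^n\times\R$, and consider the lenses
\[
\{(x,z):|z|\le s(1-|x|^2/b^2)\},\qquad 0<s\le b .
\]
Their common rim lies in $\Omega_{t'}$ for all $t'>t$, and their faces have curvatures in $(0,2/b]$. Start with a very small $s$ shortly after time $t$, and let $s$ grow at the rate $cb^p$ with $c$ small. By comparison the lens stays inside $\Omega_{t'}$. After a time $b^{1-p}/c$ it contains a ball of radius $b/2$. The spherical solution starting from a slightly smaller ball stays inside $\Omega_{t'}$, and it reaches infinity within a time $Cb^{1-p}$.
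\end{proof}

\section{Singularities of the flow}

In this section we assume the hypotheses of Theorem \ref{thm1}, and in case (i) we put $m=k$. Multiplying $F$ by a constant only rescales time. So in this section we normalize $F$ to equal $1$ at the vector $(1,\dots,1,0,\dots,0)$ with $m$ entries equal to $1$.

Let $E\subset\R^{m+1}$ be a smooth, strictly convex body with support function $h$. Its principal radii $b_1,\dots,b_m$ are the eigenvalues of the matrix $b[h]=\nabla^2h+hI$ on $\Sp^m$. For the cylinder $\pd E\times\R^{n-m}$, the flow \eqref{flow} reduces to
\begin{equation}\label{section}
\pd_th=G(b[h])^p,\qquad G(b)=F(b_1^{-1},\dots,b_m^{-1},0,\dots,0)^{-1}.
\end{equation}
The unit ball gives the solution
\[
r(t)=(1-(p-1)t)^{-1/(p-1)},
\]
which becomes infinite at the time $T_*=1/(p-1)$.

The function $G$ is homogeneous of degree one and invariant under rotations. Hence
\begin{equation}\label{taylor}
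G(I+B)=1+\frac{\tr B}{m}-\frac\gamma2|B^\circ|^2+O(|B|^3)
\end{equation}
for some constant $\gamma$, where $B^\circ$ is the trace-free part of $B$. For $m=1$ we put $\gamma=0$.

In case (i), $G=\sigma_{k-l}(b)^{1/(k-l)}$, and therefore $m(m-1)\gamma=k-l-1$. In case (ii), concavity of $F$ shows that $G$ is at least the harmonic mean of the radii. This gives $\gamma\le2/m$. So in both cases
\begin{equation}\label{threshold}
p-1>m(m-1)\gamma .
\end{equation}

For an even integer $q\ge2$, let $\phi(y)=\operatorname{Re}(y_1+iy_2)^q$ on $\Sp^m$. This is a spherical harmonic with eigenvalue $\lambda=q(q+m-1)$, and $|\phi|\le1$. It is even in each coordinate, and it changes sign under the rotation $\mathcal R$ by the angle $\pi/q$ in the $(y_1,y_2)$-plane.

\begin{lemma}\label{early}
There are an even $q$ and an $\eps\in(0,\frac14]$ with the following property. The solution of \eqref{section} with initial value $1+\eps\phi$ is smooth and strictly convex on an interval $[0,T')$ with $T'<T_*$, and $\min h\to\infty$ as $t\to T'$.
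\end{lemma}

\begin{proof}
Let $\av$ denote the average over $\Sp^m$. As in \cite{JLL}, we introduce a global factor and solve
\begin{equation}\label{normalized}
\pd_\tau v=G(b[v])^p-\eta(\tau)\,v,\qquad \eta=\av G(b[v])^p,\qquad v(\cdot,0)=1+\eps\phi .
\end{equation}
This flow preserves the condition $\av v=1$. Put $\Lambda(\tau)=\exp\int_0^\tau\eta$ and $dt=\Lambda^{1-p}d\tau$. Then $h=\Lambda v$ solves \eqref{section}.

On functions of mean zero, the linearization of \eqref{normalized} at $v=1$ is $\frac pm\Delta+(p-1)$. Its spectrum lies in $(-\infty,-1]$. By the principle of linearized stability \cite[Section 9.1]{Lun95}, for fixed $q$ and small $\eps$ the solution exists for all $\tau\ge0$ and satisfies
\begin{equation}\label{decay}
\|v(\cdot,\tau)-1\|_{C^{2,1/2}}\le C\eps e^{-\tau/2}.
\end{equation}
In particular $\eta\to1$ and $\Lambda\to\infty$. So $\min h\to\infty$ as $t$ tends to
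\[
T'=\int_0^\infty\exp\Big(-(p-1)\int_0^\tau\eta\Big)\,d\tau .
\]

If $m=1$, or if $k-l=1$ in case (i), then $G=\tr b/m$ has average $1$. H\"older's inequality gives $\eta\ge1$, with strict inequality at $\tau=0$, and hence $T'<T_*$.

In general we compare the gain from H\"older's inequality with the trace-free term in \eqref{taylor}. Let $B=b[v-1]$. Since $\av\tr B=0$,
\[
\eta-1=\av Q(B)+O(\max|B|^3),\qquad
Q(B)=\frac p2\Big(\frac{p-1}{m^2}(\tr B)^2-\gamma|B^\circ|^2\Big).
\]
For $B=b[\phi]$ we have $\tr B=(m-\lambda)\phi$, and Bochner's formula gives
\[
\av|B^\circ|^2=\frac{m-1}m\,\lambda(\lambda-m)\av\phi^2 .
\]
Hence
\[
Q_0:=\av Q(b[\phi])=\frac{p(\lambda-m)}{2m^2}\Big((p-1)(\lambda-m)-m(m-1)\gamma\lambda\Big)\av\phi^2 .
\]
By \eqref{threshold} we can fix $q$ so large that $Q_0>0$.

By \eqref{decay}, the function $(v-1)/\eps$ is bounded in $C^{2,1/2}$ and solves the linearized equation up to an error $O(\eps)$. By the maximum principle and interpolation, it converges in $C^2$ to $e^{-\mu\tau}\phi$ as $\eps\to0$, where $\mu=p\lambda/m-p+1>0$. Thus $\eps^{-2}(\eta-1)\to Q_0e^{-2\mu\tau}$. Moreover $|\eta-1|\le C\eps^2e^{-\tau}$. Dominated convergence gives
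\[
\lim_{\eps\to0}\frac{T'-T_*}{\eps^2}=-(p-1)Q_0\int_0^\infty e^{-(p-1)\tau}\,\frac{1-e^{-2\mu\tau}}{2\mu}\,d\tau<0 . \qedhere
\]
\end{proof}

We now define the initial body. Fix $T_1\in(T',T_*)$, and fix $\delta\in(0,1)$ such that
\[
T_2:=(1+\delta)T_1+2\delta<T_* .
\]
Write points of $\R^{n+1}$ as $(x,z)$, where $z\in\R$ and $x=(y,w)\in\R^{m+1}\times\R^{n-1-m}$. The variable $w$ is absent when $m=n-1$. For $|s|\le1$, let $E_s\subset\R^{m+1}$ be the convex body with support function $1+s\eps\phi$. For $D\ge2L\ge2$ put
\[
K=\{(y,w,z):\ |z|\le D,\ |w|\le L,\ y\in E_{z/D}\}.
\]
This set is convex, because the support function of $E_s$ is affine in $s$. It is invariant under the reflections in the $n$ coordinates of $x$, and under the map
\[
(y,w,z)\mapsto(\mathcal Ry,w,-z).
\]
These isometries generate a finite group. Approximating the support function of $K$ and averaging over this group, we find an invariant convex body $K_0$ with smooth, strictly convex boundary and
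\[
K\subset K_0\subset K+B_{\delta/4}.
\]
Let $M_t$ be the solution starting from $\pd K_0$, and put
\[
\rho(z,t)=\max\{|x|:(x,z)\in\ol\Omega_t\},\qquad |z|\le D .
\]
By uniqueness, the solution keeps the symmetries of $K_0$. In particular $\rho(-z,t)=\rho(z,t)$.

The ends of $K_0$ determine the life span of the solution.

\begin{lemma}\label{lifespan}
There is an $L$ such that $T\le T_1$ for all sufficiently large $D$.
\end{lemma}

\begin{proof}
Let $E(t)$ be the solution from Lemma \ref{early}, so that $E(0)=E_1$. Fix $\theta<1$ with $\theta^{-p}T'<T_1$. Choose $b$ so large that $\theta^{-p}T'+C_1b^{1-p}<T_1$. Then choose $t_1<\theta^{-p}T'$ such that $\theta E(\theta^pt_1)$ contains the ball of radius $b$ about the origin.

Write $\xi=(w,z)$ and $\xi_0=(0,D-L)$. Let $\chi:\R\to[0,1]$ be a smooth function that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. For $0\le t\le t_1$ define
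\[
N_t=\Big\{(y,\xi):\ |\xi-\xi_0|\le \tfrac L2,\ \ y\in\theta E\Big(\theta^p\chi\big(\tfrac{|\xi-\xi_0|}{L}\big)\,t\Big)\Big\}.
\]
As $L\to\infty$, the lateral boundary of $N_t$ becomes locally $C^2$-close to a cylinder over its cross-section, uniformly for $t\le t_1$. For that cylinder the normal velocity equals $\theta\chi F^{-p}$. So we can fix $L\ge4b$ such that the lateral boundary has curvatures in $\Gamma$ and velocity strictly less than $F^{-p}$. This choice does not depend on $D$.

For large $D$ we have $\theta E_1\subset\operatorname{int}E_{z/D}$ whenever $D-2L\le z\le D$. Hence $N_0\subset\Omega_0$. The part of $N_t$ over $|\xi-\xi_0|=L/2$ does not move. By comparison, $N_t\subset\Omega_t$ for $t\le t_1$, $t<T$. Since $N_{t_1}$ contains a ball of radius $b$, Lemma \ref{disc} gives $T\le t_1+C_1b^{1-p}<T_1$.
\end{proof}

We keep this $L$ and set
\[
a=L+2+r(T_2).
\]
The number $a$ does not depend on $D$, and $K_0\subset\{|x|<a\}$. Every hyperplane $\{\langle x,e\rangle=c\}$ with $c\ge a$ misses $K_0$. Arguing as in Lemma \ref{embedded}(c), we obtain
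\begin{equation}\label{slice}
\{(x,z):|x|\le\rho(z,t)-2a\}\subset\ol\Omega_t\qquad\text{for each } |z|\le D .
\end{equation}

The middle of the solution stays thin until some other part is very wide.

\begin{lemma}\label{thin}
Let $R>a$, and let $D$ be sufficiently large depending on $R$. If $t_2<T$ and $\ol\Omega_{t_2}\subset\{|x|\le R\}$, then $\rho(z,t_2)\le a$ for $|z|\le\delta D$.
\end{lemma}

\begin{proof}
Let $d(x)$ be the distance from $x$ to the set $\{(0,w):|w|\le L\}$. Put
\[
s(z,t)=(1+\delta)t+\sqrt{\delta^2+z^2/D^2},
\]
and let $r(s)=\infty$ for $s\ge T_*$. We claim that
\begin{equation}\label{tube}
d(x)<r(s(z,t))\qquad\text{on }\ol\Omega_t\text{ for }t\le t_2 .
\end{equation}
On $K_0$ we have
\[
d\le1+\frac{\eps(|z|+\delta/4)}{D}+\frac\delta4<1+s(z,0)\le r(s(z,0)),
\]
so \eqref{tube} holds at $t=0$.

Suppose there is a first contact, at a point $(y,w,z)$. There $1\le r(s)\le R$, so the first two $z$-derivatives of $r(s)$ are bounded by $C(R)/D$.

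If $|w|\le L$, then $M_t$ is touched from outside by the tube $\{|y|=r(s)\}$. If $|w|>L$, we rotate the coordinates so that $w$ lies on the positive $w_1$-axis. Then $M_t$ is touched from outside by the tube $\{|y|^2+(w_1-L)^2=r(s)^2\}$.

Up to errors that vanish as $D\to\infty$, either tube has $m$ or $m+1$ curvatures equal to $1/r$, and its remaining curvatures are zero. Hence its curvatures lie in $\Gamma$, and $F^{-p}\le(1+o(1))r^p$. Its normal velocity is $(1+\delta+o(1))r^p$. For large $D$ this contradicts the comparison principle, which proves \eqref{tube}.

For $|z|\le\delta D$, Lemma \ref{lifespan} gives $s(z,t_2)\le T_2$. So $|x|\le L+r(T_2)\le a$.
\end{proof}

The next two lemmas concern a solution that reaches infinity smoothly. Such a solution cannot have a narrow neck between two wide slices.

\begin{lemma}\label{hull}
Suppose the domains $\Omega_t$ exhaust $\R^{n+1}$. Then for all $t<T$ and $0<z_0\le D$,
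\[
\rho(z_0,t)\le2a+\max\{2nz_0,\ 2\rho(0,t)\}.
\]
\end{lemma}

\begin{proof}
Let $b=\rho(z_0,t)-2a$, and assume $b\ge2nz_0$. Put $\theta=1/(4n)$ and
\[
N=\{(x,z):|z|\le z_0,\ |x|\le g(z)\},\qquad g(z)=b\Big(1-\theta+\theta\frac{z^2}{z_0^2}\Big).
\]
By \eqref{slice} and the symmetry of $\rho$, the two end discs of $N$ lie in $\ol\Omega_t$. For $|z|\le z_0$,
\[
gg''-(n-1)(1+g'^2)\ge\theta\big(2-(4n-2)\theta\big)\frac{b^2}{z_0^2}-(n-1)\ge1 .
\]
So the lateral boundary of $N$ has negative mean curvature.

Since the domains exhaust $\R^{n+1}$, there is a smallest $t'\in[t,T)$ with $N\subset\ol\Omega_{t'}$. If $t'>t$, then $N$ touches $M_{t'}$ from inside. The contact is not on the end discs, because they lie in $\Omega_{t'}$. So the lateral boundary has curvatures in $\Gamma$ at some point, which contradicts $H<0$. Hence $N\subset\ol\Omega_t$, and $\rho(0,t)\ge b/2$.
\end{proof}

\begin{lemma}\label{neck}
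There are positive constants $Z$ and $c_1$, depending only on $F$ and $p$, with the following property. Suppose the domains $\Omega_t$ exhaust $\R^{n+1}$, $Za\le D$, and $\rho(z,t_2)\le a$ for $|z|\le Za$. Then $T-t_2\ge c_1a^{1-p}$.
\end{lemma}

\begin{proof}
The scaling $(X,t)\mapsto(X/a,a^{p-1}t)$ preserves \eqref{flow}, so we may assume $a=1$. Since $\Gamma$ is open and contains $(0,1,\dots,1)$, there is a $\beta\in(0,1]$ with $(-\beta,1,\dots,1)\in\Gamma$. Let $g$ solve
\[
gg''=\beta(1+g'^2),\qquad g(0)=2,\qquad g'(0)=0 .
\]
Then $1+g'^2=(g/2)^{2\beta}$. So $g$ is even, is defined on all of $\R$, and satisfies $g(z)/z\to\infty$ as $z\to\infty$. Fix $Z$ such that
\[
g(Z)>2+\max\{2nZ,6\}.
\]

The curvature vector of the hypersurface $\{|x|=g(z)\}$ is a positive multiple of $(-\beta,1,\dots,1)$ at each point. Hence there is an $s_0\in(0,1]$ such that the hypersurfaces
\[
\{|x|=g(z)+s,\ |z|\le Z\},\qquad 0\le s\le s_0,
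\]
have curvatures in a compact subset of $\Gamma$. Take $s=V(t-t_2)$, with a constant $V$ so large that their normal velocity exceeds $F^{-p}$.

We claim that $\rho(z,t)<g(z)+s$ for $|z|\le Z$, as long as $s\le s_0$ and $t<T$. This holds at $t=t_2$. At a time of first contact we have $\rho(0,t)\le3$. Lemma \ref{hull} then gives $\rho(\pm Z,t)<g(Z)$, so the contact has $|z|<Z$. The comparison principle excludes this, which proves the claim.

Thus $\rho(0,t)\le3$ for $t_2\le t<\min\{T,t_2+s_0/V\}$. But $\rho(0,t)\to\infty$ as $t\to T$, so $T-t_2\ge s_0/V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $R\ge4a$ so large that
\begin{equation}\label{choice}
C_1(R/2)^{1-p}<c_1a^{1-p}.
\end{equation}
This is possible because $p>1$. Then choose $D\ge Za/\delta$ so large that Lemmas \ref{lifespan} and \ref{thin} apply.

Suppose the hypersurfaces $M_t$ do not stay in a bounded set. Then the domains $\Omega_t$ exhaust $\R^{n+1}$. Let $t_2$ be the first time at which the maximum of $|x|$ on $\ol\Omega_t$ equals $R$.

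The reflection argument that gave \eqref{slice} applies in the slice where this maximum is attained. So $\ol\Omega_{t_2}$ contains an $n$-dimensional disc of radius $R-2a\ge R/2$, and Lemma \ref{disc} gives
\[
T-t_2\le C_1(R/2)^{1-p}.
\]
On the other hand, Lemmas \ref{thin} and \ref{neck} give $T-t_2\ge c_1a^{1-p}$. This contradicts \eqref{choice}.

Hence the $M_t$ stay in a bounded set. By Lemmas \ref{disc} and \ref{extend}, $T$ is finite and the speed is unbounded.
\end{proof}

\section{Convergence of the flow}

In this section we assume the hypotheses of Theorem \ref{thm2}, and we return to the normalization $F(1,\dots,1)=1$. For $p>1$ the equation for $u$ in \eqref{evol} has a term of the wrong sign, so we obtain star-shapedness from reflection instead.

\begin{lemma}\label{star}
There is a constant $c>0$ such that $u\ge c|X|$ on $M_t$ for all $t\in[0,T)$.
\end{lemma}

\begin{proof}
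(i) Every chord of $K_0$ parallel to a coordinate vector $e_i$ has its midpoint on $\{X_i=0\}$. So $(\pm e_i,c')$ is admissible for all $c'\ge0$, and Lemma \ref{reflect} gives $X_i\nu_i\ge0$ on $M_t$.

Fix a point $X\in M_t$. After changing the signs of some coordinates, we may assume $X_i\ge0$ and $\nu_i\ge0$ for all $i$. By Lemma \ref{embedded}(b), $Y=X-s\nu\in K_0$ for some $0\le s\le|X|+R_0$. By symmetry and convexity, $K_0$ also contains the point with coordinates $\max\{Y_i,0\}$. Therefore
\[
\dist(X,K_0)^2\le\sum_i\min\{X_i,s\nu_i\}^2\le s\sum_iX_i\nu_i\le(|X|+R_0)\,u .
\]
For small $t_0>0$, the assertion holds on $[0,t_0]$ by continuity. For $t\ge t_0$, the ratio $\dist(X,K_0)/(|X|+R_0)$ has a positive lower bound on $M_t$, and the assertion follows.

(ii) Let $d=\sqrt{R^2-r^2}$, so that $d<r$. Let $e$ be a unit vector and $c'\ge d$. Consider a chord $\{x'+se:s_-\le s\le s_+\}$ of $K_0$ with $x'\perp e$ and $s_+\ge c'$. Then $|x'|\le r$, and
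\[
s_++s_-\le\sqrt{R^2-|x'|^2}-\sqrt{r^2-|x'|^2}\le d\le2c' .
\]
So $(e,c')$ is admissible. By Lemma \ref{reflect}, $\langle\nu,e\rangle\ge0$ whenever $\langle X,e\rangle>d$. Hence the angle between $\nu$ and $X$ is at most $\arcsin(d/|X|)$, which is at most $\arcsin(d/r)$.
\end{proof}

We now rescale the solution. Put $T_\infty=T$ if the $M_t$ are unbounded, and $T_\infty=T+1$ otherwise. Let
\[
\Theta(t)=((p-1)(T_\infty-t))^{-1/(p-1)} .
\]
This is the radius of a spherical solution. In the unbounded case, comparison with spheres gives $\min_{M_t}|X|\le\Theta\le\max_{M_t}|X|$. Lemma \ref{embedded}(c) then gives
\begin{equation}\label{osc}
\big||X|-\Theta\big|\le2R_0\qquad\text{on }M_t .
\end{equation}

We replace $X$ by $X/\Theta$ and $t$ by $\tau=\log\Theta$, and we keep the same names for all geometric quantities. In both cases Lemma \ref{star} gives
\begin{equation}\label{C1}
0<2\delta_0\le u\le|X|\le C
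\end{equation}
for some constants $\delta_0$ and $C$. With $\cL=\pd_\tau-\Psi^{ij}\nabla_i\nabla_j$, the equations \eqref{evol} become
\begin{equation}\label{evol2}
\begin{aligned}
\cL\Phi&=(\cT-p)\Phi, & \cL u&=(\cT-1)u-(p-1)\Phi,\\
\cL S&=(p+1)\Phi u-\cS-2S,\quad & \cL\kappa_n&\le(\cT+1)\kappa_n-(p+1)\Phi\kappa_n^2 .
\end{aligned}
\end{equation}
Below, norms and inner products of gradients are taken with respect to $\Psi^{ij}$. By \eqref{C1}, $|\nabla u|^2\le C\cT$ and $|\nabla S|^2\le C\cS$.

\begin{lemma}\label{bounds}
The rescaled solution satisfies $C^{-1}\le\Phi\le C$ and $\kappa_n\le C$, with $C$ independent of $\tau$.
\end{lemma}

\begin{proof}
Choose $\alpha$ so large that $2\alpha S\ge p+1$. By \eqref{evol2},
\[
\cL(\log\Phi-\alpha S)\ge-p+2\alpha S-\alpha(p+1)\Phi u\ge1-C\Phi .
\]
The right-hand side is positive where $\Phi$ is small, so the maximum principle bounds $\Phi$ from below.

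For the upper bound consider
\[
P=\log\Phi-\log(u-\delta_0)+\alpha S,
\]
now with a small $\alpha\in(0,1)$. At a spatial maximum of $P$ we have $\nabla\log\Phi=\nabla\log(u-\delta_0)-\alpha\nabla S$. There
\begin{align*}
\cL P&\le-\frac{\delta_0\cT}{u-\delta_0}+C(1+\Phi)-\alpha\cS
-\frac{2\alpha\langle\nabla u,\nabla S\rangle}{u-\delta_0}+\alpha^2|\nabla S|^2\\
&\le C(1+\Phi)-(\alpha-C\alpha^2)\,\cS ,
\end{align*}
where the mixed term was absorbed by Young's inequality and $C$ does not depend on $\alpha$. Fix $\alpha\le1/(2C)$. By \eqref{trace}, the right-hand side is negative where $\Phi$ is large. So $P$ and $\Phi$ are bounded from above.

Finally, at a spatial maximum of $\kappa_n/\Phi$,
\[
\cL\log\frac{\kappa_n}{\Phi}\le(p+1)(1-\Phi\kappa_n).
\]
Together with the two bounds for $\Phi$, this bounds $\kappa_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose the $M_t$ stayed in a bounded set. Then $\Theta$ would be bounded on $[0,T)$, and Lemma \ref{bounds} would bound the speed of the original flow. This contradicts Lemma \ref{extend}. So the $M_t$ are unbounded, $T_\infty=T$, and $\tau\to\infty$.

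By \eqref{C1} and Lemma \ref{bounds}, the rescaled hypersurfaces are radial graphs with bounded gradient, and their curvatures lie in a compact subset of $\Gamma$. The equation for the radial function is therefore uniformly parabolic and concave. The estimates of Krylov \cite{Kry87} and Schauder bound all its derivatives uniformly in $\tau$.

By \eqref{osc}, the rescaled radial function differs from $1$ by at most $2R_0e^{-\tau}$. Interpolation shows that it converges to $1$ in $C^\infty$, exponentially in $\tau$.
\end{proof}

\end{document}
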